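\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\En}{\mathfrak{en}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}
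\DeclareMathOperator{\supp}{supp}

\title[Broad* solutions and intrinsic regular surfaces]{Broad* solutions and intrinsic regular surfaces in Carnot groups of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An intrinsic graph in a Carnot group is a regular surface when its defining function solves a first order system with continuous datum and satisfies a little H\"older condition. We study when the H\"older condition is redundant. For hypersurfaces, in any step, it is redundant if and only if the Lie algebra has no quotient of Engel type. To prove this we extend to every step the characterization of semigenerated algebras found by Le Donne and Moisala in step 3. In step 2 we give a necessary and sufficient condition in every codimension. We also show that for hypersurfaces broad*, renormalized and approximable solutions coincide in every Carnot group, while continuous distributional solutions form a larger class already in the Engel group.
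\end{abstract}

\maketitle

\section{Introduction}

Rectifiability in a Carnot group $\G$ is modelled on $\G$-regular surfaces, the non critical level sets of maps with continuous horizontal derivatives. Suppose that $\G=\W\cdot\HH$, with $\HH$ a horizontal subgroup of dimension $k$. A regular surface transversal to $\HH$ is locally the intrinsic graph of a function $\phi:\OO\subset\W\to\HH$. Di Donato \cite[Theorem 4.1]{DD} proved that the functions which arise in this way are the uniformly intrinsic differentiable (u.i.d.) ones. They solve a non linear first order system
\begin{equation}\label{system}
D^\phi_j\phi=w_j,\qquad j=k+1,\dots,m,
\end{equation}
with continuous datum $w$, where $m$ is the rank of $\G$. The problem considered here is the converse: does a continuous solution of \eqref{system} have a regular graph?

For hypersurfaces of the Heisenberg groups the answer is positive \cite{ASCV,BSC}. For hypersurfaces in step 2, \cite[Theorem 5.8]{DD} gives a positive answer for broad* solutions, that is solutions along characteristics, which are in addition little $1/2$-H\"older continuous. Kozhevnikov \cite{Koz} and Antonelli, Di Donato, Don and Le Donne \cite{ADDL} treat all groups and all $k$ under a H\"older assumption along vertical directions; see \cite{Corni} for the Heisenberg groups. In \cite{ADDL} this assumption is removed when $k=1$ and the step is 2, and in the same setting \cite{ADD} reaches distributional solutions. In the Engel group it cannot be removed \cite[Example 4.5.1]{Koz}.

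Our main result, Theorem \ref{main}, identifies the groups in which the equation alone is enough:
\begin{quote}
\emph{In a Carnot group of any step, every broad* solution of \eqref{system} with $k=1$ has a regular graph if and only if the Lie algebra has no quotient of Engel type.}
\end{quote}
The same groups are the ones in which every intrinsic differentiable scalar function with continuous gradient is u.i.d. In particular the question of \cite[Section 1.2]{ADDL}, whether this implication always holds, has a negative answer. Theorem \ref{local} gives the exact condition for a single tangent hyperplane.

Algebras of Engel type were introduced by Le Donne and Moisala \cite{LDM}. They called a group \emph{semigenerated} if every horizontal half-space generates a dense subsemigroup of a vertical half-space. They proved that in step 3 the quotients of Engel type are the only obstruction to this property, and left higher steps open. In Section 3 we prove that their criterion holds in every step. The new ingredient is a Liouville theorem for a heat type operator. As a by-product, De Giorgi's rectifiability theorem holds in all groups without such quotients, which extends \cite{FSSC,Marchi,LDM}.

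In Section 4 we connect semigeneration with \eqref{system}. The use of semigroups as cones comes from \cite{BLD,DLMV}, and from \cite{MV} in the Heisenberg groups. We also prove, in every Carnot group, that broad* solutions are the limits of smooth approximate solutions, uniformly on all compact sets. The approximations in \cite{ADDL,ADD} are local and need further hypotheses.

Section 5 deals with any codimension in step 2, a case recorded as open in \cite{DD2}. Theorem \ref{steptwo} gives a necessary and sufficient linear condition. It holds in all Heisenberg and H-type groups, and can fail in $\HH^1\times\R$.

It is asked in \cite{ADD} whether continuous distributional solutions are broad* solutions in higher step. In Section 6 we show by convex integration that this is false in the Engel group, and also in a group without quotients of Engel type. So distributional solutions cannot be added to Theorem \ref{main}.

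One case remains open. When $k\ge2$ and the step is at least 3 we prove a necessary condition (Proposition \ref{necessary}), but we do not know whether it is sufficient.

\section{Notations and preliminary results}

\subsection{Carnot groups}
Let $\G$ be a Carnot group of step $\kappa$, with Lie algebra $\g=V_1\oplus\dots\oplus V_\kappa$, rank $m=\dim V_1\geq 2$, identity $0$ and dilations $\delta_\lambda$. Elements of $\g$ are left invariant vector fields. In exponential coordinates the Haar measure is the Lebesgue measure. We fix a symmetric, subadditive homogeneous norm $\|\cdot\|$ on $\G$ and a Euclidean norm $|\cdot|$ on $\g$. We use two classical results.

\begin{theorem}[Nagumo; see {\cite[Chapter 4]{AC}}]\label{nagumo}
Let $v$ be a continuous vector field on an open set $U\subset\R^N$ and let $F\subset U$ be relatively closed. Suppose that $\operatorname{dist}(p+tv(p),F)=o(t)$ as $t\to0^+$, for every $p\in F$. Then from every $p\in F$ starts an integral curve of $v$ which lies in $F$ and either is defined on $[0,\infty)$ or leaves every compact subset of $U$.
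\end{theorem}

\begin{theorem}[Krener; see {\cite[Theorem 8.1]{AS}}]\label{krener}
If $Z_1,\dots,Z_m$ is a basis of $V_1$, there are indices $i_1,\dots,i_l$ such that the set of products $\exp(t_1Z_{i_1})\cdots\exp(t_lZ_{i_l})$, with $t_1,\dots,t_l\in[0,1]$, has non empty interior.
\end{theorem}

\subsection{Intrinsic graphs and intrinsic differentiability}
Let $X_1,\dots,X_m$ be a basis of $V_1$ such that $\h:=\spn\{X_1,\dots,X_k\}$ is abelian, with $1\le k<m$. Put
\[
\HH:=\exp\h,\qquad \W:=\exp\big(\spn\{X_{k+1},\dots,X_m\}\oplus[\g,\g]\big).
\]
Every splitting of $\G$ with a horizontal factor has this form. The index $j$ runs from $k+1$ to $m$.

Throughout, $\OO\subset\W$ is open, and $\phi$ and $w_j$ are \emph{continuous} functions from $\OO$ to $\h$. We write $\Phi(A):=A\exp\phi(A)$. The graph $S:=\Phi(\OO)$ is closed in $\Omega:=\OO\cdot\HH$. We extend $w_j$ to $\Omega$ as a constant on each coset $A\HH$. The subspace
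\[
\p(A):=\spn\{X_j+w_j(A):j>k\}
\]
is a complement of $\h$ in $V_1$.

Let $a_j,b_j$ be the $X_j$-coordinates of $A,B\in\W$, and put
\[
d_\phi(A,B):=\|\exp(-\phi(A))A^{-1}B\exp\phi(A)\|.
\]
As in \cite[Proposition 3.5]{DD}, $\phi$ is \emph{u.i.d. at $A_0$ with gradient $w(A_0)$} if
\begin{equation}\label{uid}
\phi(B)-\phi(A)-\sum_j(b_j-a_j)w_j(A_0)=o\big(d_\phi(A,B)\big)\qquad\text{as }A,B\to A_0.
\end{equation}
It is \emph{intrinsic differentiable} at $A_0$ if \eqref{uid} holds with $A=A_0$.

\begin{theorem}[{\cite[Theorem 4.1]{DD}}]\label{DDthm}
The function $\phi$ is u.i.d. in $\OO$ if and only if $S$ is locally the zero set of a map $f\in C^1_\G(\,\cdot\,,\R^k)$ whose Pansu differential is bijective on $\HH$. In this case the gradient is continuous, and is determined by $(X_j+w_j)f=0$ on $S$.
\end{theorem}

Given a complement $\p$ of $\h$ in $V_1$, let $\xi:\G\to\h$ be the homomorphism with kernel $\exp(\p\oplus[\g,\g])$ such that $\xi(\exp x)=x$ for $x\in\h$.

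\begin{lem}\label{flat}
Let $\p=\p(A_0)$. Then \eqref{uid} holds if and only if
\[
\xi(p^{-1}q)=o(\|p^{-1}q\|)\qquad\text{as }p,q\to\Phi(A_0)\text{ in }S.
\]
Intrinsic differentiability at $A_0$ is the same condition with $p=\Phi(A_0)$.
\end{lem}

\begin{proof}
For $p=\Phi(A)$ and $q=\Phi(B)$, the left hand side of \eqref{uid} is $\xi(p^{-1}q)$. The components of $p^{-1}q$ along $\W$ and $\HH$ show that $\|p^{-1}q\|$ is comparable with $d_\phi(A,B)+|\phi(B)-\phi(A)|$. Since $|b_j-a_j|\le Cd_\phi(A,B)$, it is also comparable with $d_\phi(A,B)+|\xi(p^{-1}q)|$.
\end{proof}

\subsection{Broad* solutions}
In the coordinates $(A,x)\mapsto A\exp x$, the fields $X_1,\dots,X_k$ are the partial derivatives in $x$. The field $X_j$ is the left invariant field $e^{\ad x}X_j$ of $\W$, acting on $A$. The \emph{intrinsic derivatives} are the continuous vector fields
\[
D^\phi_j(A):=\big(e^{\ad\phi(A)}X_j\big)(A),\qquad A\in\OO.
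\]

\begin{defi}[\cite{ASCV,DD,ADDL}]
The function $\phi$ is a \emph{broad* solution} of \eqref{system} if every point of $\OO$ has a neighbourhood $\OO'$ and a time $T>0$ with the following property. For all $A\in\OO'$ and all $j$ there is an integral curve $\gamma:[-T,T]\to\OO$ of $D_j^\phi$ with $\gamma(0)=A$ and
\[
\phi(\gamma(t))-\phi(A)=\int_0^tw_j(\gamma(s))\,ds.
\]
\end{defi}

Equivalently, $\Phi\circ\gamma$ is an integral curve of the continuous field $X_j+w_j$ which lies in $S$. By Theorem \ref{nagumo}, such curves can be chosen to continue until they leave any given compact subset of $\Omega$.

\begin{lem}\label{idbroad}
If $\phi$ is intrinsic differentiable at every point of $\OO$ with continuous gradient $w$, then it is a broad* solution of \eqref{system}.
\end{lem}

\begin{proof}
Let $p=\Phi(A)$ and $Y=X_j+w_j(A)$. For small $t$ there is a unique $x_t\in\h$ with $q_t:=p\exp(tY)\exp x_t\in S$, and $x_t\to0$ as $t\to0$. Lemma \ref{flat} gives $x_t=\xi(p^{-1}q_t)=o(|t|+|x_t|)$, so $x_t=o(t)$. Hence Theorem \ref{nagumo} applies to $F=S$ and $v=\pm(X_j+w_j)$. The existence time is locally uniform because $v$ is locally bounded.
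\end{proof}

\subsection{Semigroups and algebras of Engel type}
For a subspace $\p\subset V_1$ and $x\in V_1\setminus\p$, let $\sigma(\p,x)$ be the closure of the semigroup generated by $\exp(\p+[0,\infty)x)$. The pair $(\p,x)$ is \emph{semigenerating} if $\sigma(\p,x)\supset[\G,\G]$. Following \cite{LDM}, $\g$ is \emph{semigenerated} if this holds whenever $\p$ is a hyperplane.

For $\nu\ge1$, the algebra of \emph{Engel type} $\En_\nu$ has layers $\spn\{X,Y_1,\dots,Y_\nu\}$, $\spn\{T_1,\dots,T_\nu\}$ and $\R Z$. Its only non zero brackets are
\[
[Y_i,X]=T_i,\qquad[Y_i,T_i]=Z.
\]
Thus $\En_1$ is the Engel algebra. A \emph{quotient of Engel type} of $\g$ is a surjective homomorphism $\pi:\g\to\En_\nu$ which preserves the layers.

Write the points of the group of $\En_\nu$ as $\exp(xX+\sum t_iT_i+zZ)\exp(\sum y_iY_i)$. Then
\[
Y_i=\partial_{y_i},\qquad X=\partial_x+\sum y_i\partial_{t_i}+\tfrac12|y|^2\partial_z.
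\]
Given $\pi$, choose $X_1\in V_1$ with $\pi X_1=X$, and a basis $X_2,\dots,X_m$ of the hyperplane $V_1\cap\pi^{-1}(\spn\{Y_i\})$. The pull-back $\zeta$ of $z$ is a polynomial on $\G$ such that
\begin{equation}\label{zeta}
X_1\zeta\ge0,\qquad X_2\zeta=\dots=X_m\zeta=0.
\end{equation}

\section{Semigenerated Carnot groups}

The result of this section was proved for $\kappa\le3$ in \cite[Theorem 1.2]{LDM}.

\begin{theorem}\label{engel}
A stratified Lie algebra of any step is semigenerated if and only if it has no quotient of Engel type.
\end{theorem}

We need a Liouville theorem. It is an instance of Bony's maximum principle \cite{Bony}, but for polynomials there is a short direct proof.

\begin{lem}\label{liouville}
Let $K$ be the connected subgroup of $\G$ whose Lie algebra is generated by $Y_1,\dots,Y_l\in V_1$ and $Z\in V_2$. Let $D:=\sum_iY_i^2+Z$. Every non negative polynomial $f$ on $K$ with $Df=0$ is constant.
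\end{lem}

\begin{proof}
If $f$ is not constant, replace it by its homogeneous part of highest degree. This is again non negative and annihilated by $D$, and now $f(0)=0$. We show that $f=0$, which is a contradiction.

Since $D$ lowers the degree, $E_t(g):=(e^{tD}g)(0)$ is defined for every polynomial $g$. For $s\geq0$, the operator $e^{sZ}$ is a right translation and $e^{sY_i^2}$ is a Gaussian average of right translations. By the Lie product formula on polynomials of bounded degree, $E_t$ is a positive functional for $t\ge0$. Let
\[
I:=\{g: E_t(gu)=0\text{ for all polynomials $u$ and all }t\ge0\}.
\]
By the Cauchy--Schwarz inequality, $g\in I$ as soon as $E_t(g^2)=0$ for all $t\geq0$. Moreover $f\in I$, because $E_t(fu)^2\le E_t(f)E_t(fu^2)$ and $E_t(f)=f(0)=0$.

For $g\in I$ and any polynomial $u$,
\[
0=\frac{d}{dt}E_t(gu)=E_t(uDg)+2\sum_iE_t(Y_ig\,Y_iu).
\]
The choice $u=g$ gives $Y_ig\in I$. The same identity then gives $Dg\in I$, and therefore $Zg\in I$. Elements of $I$ vanish at $0$. So all iterated derivatives of $f$ along $Y_1,\dots,Y_l,Z$ vanish at $0$, and $f=0$.
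\end{proof}

\begin{proof}[Proof of Theorem \ref{engel}]
Suppose that $\g$ has a quotient of Engel type. By \eqref{zeta}, $\zeta\ge0$ on $\sigma(\spn\{X_2,\dots,X_m\},X_1)$. But $\zeta$ takes negative values on $[\G,\G]$, so $\g$ is not semigenerated.

Suppose now that $\g$ has no such quotient. Fix a hyperplane $\p\subset V_1$ and $X\in V_1\setminus\p$, and put $\sigma=\sigma(\p,X)$. As in \cite{LDM}, consider
\[
\mathfrak w:=\{U\in\g:\exp(tU)\in\sigma\text{ for all }t\ge0\},\qquad\e:=\mathfrak w\cap(-\mathfrak w).
\]
By the Lie product formula $\mathfrak w$ is a closed convex cone. The set $\e$ is the Lie algebra of the closed subgroup $\sigma\cap\sigma^{-1}$, so $\Ad_h\mathfrak w=\mathfrak w$ for $h\in\exp\e$. By dilation invariance $\e=\bigoplus\e_i$ with $\e_i\subset V_i$. Also $\e_1=\p$ and $X\in\mathfrak w$. We must prove that $\e\supset[\g,\g]$.

\smallskip
\textbf{Step 1.} \emph{If $Y_1,\dots,Y_l\in\p$, $Z\in\e_2$ and $\sum_i\ad_{Y_i}^2X+[Z,X]\in\e$, then $[Y_i,X]\in\e$ for every $i$.}

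Let $\mu\in\g^*$ be non negative on $\mathfrak w$; it vanishes on $\e$. Take $K\subset\exp\e$ and $D$ as in Lemma \ref{liouville}. The polynomial $f(h):=\mu(\Ad_hX)$ is non negative on $K$, and
\[
Df(h)=\mu\Big(\Ad_h\Big(\sum_i\ad_{Y_i}^2X+[Z,X]\Big)\Big)=0.
\]
Hence $f$ is constant, and $\mu([Y_i,X])=Y_if(0)=0$. Since $\mu$ is arbitrary and $\mathfrak w$ is a closed convex cone, $\pm[Y_i,X]\in\mathfrak w$.

\smallskip
\textbf{Step 2.} \emph{$V_2\subset\e$.}

Let $\p_0:=\{Y\in\p:[Y,X]\in\e\}$ and write $\p=\p_0\oplus\p'$. Then $V_2=\e_2\oplus[\p',X]$. Assume that $\p'\ne0$. Put $N:=\e_3+[X,\e_2]$, a subspace of $V_3$ which contains $[V_1,\e_2]$. The bilinear map
\[
B(Y,Y'):=[Y,[Y',X]]+N\in V_3/N,\qquad Y,Y'\in\p,
\]
is symmetric, by the Jacobi identity and $[\p,\p]\subset\e_2$. It vanishes if one argument lies in $\p_0$.

By Step 1, $\sum_iB(Y_i,Y_i)=0$ forces every $Y_i$ to lie in $\p_0$. So $0$ is not in the convex hull of the compact set $\{B(Y,Y):Y\in\p',\ |Y|=1\}$. Hence there is $\lambda\in V_3^*$, vanishing on $N$, such that $\lambda\circ B$ is positive definite on $\p'$. Let $Y_1,\dots,Y_\nu$ be an orthonormal basis of $\p'$ for this form.

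Replacing $X$ by $X+Y_*$, with $Y_*\in\p'$, does not change $\p_0$, $N$ or $B$. It adds $\lambda(B(Y_*,Y))$ to $\lambda([X,[Y,X]])$. So we can assume that $\lambda([X,[Y,X]])=0$ for all $Y\in\p'$.

Define a linear map $\pi:\g\to\En_\nu$ as follows. It sends $X$ and $Y_i$ to the generators with the same names, $[Y_i,X]$ to $T_i$, and $U\in V_3$ to $\lambda(U)Z$. It vanishes on $\p_0$, on $\e_2$ and on the layers above the third. It preserves the brackets of $V_1$ with $V_1$, because $[\p,\p]+[\p_0,X]\subset\e_2$. It preserves those of $V_1$ with $V_2$, because
\[
\lambda([V_1,\e_2])=0,\qquad\lambda([\p_0+\R X,[Y_i,X]])=0,\qquad\lambda([Y_l,[Y_i,X]])=\delta_{il}.
\]
All other brackets have degree at least 4. Thus $\pi$ is a quotient of Engel type, a contradiction.

\smallskip
\textbf{Step 3.} \emph{$[\p,V_2]=V_3$.}

Otherwise some $\lambda\in V_3^*\setminus\{0\}$ vanishes on $[\p,V_2]$. By the Jacobi identity it vanishes on $[X,[\p,\p]]$ too. So $\ell(Y):=\lambda([X,[X,Y]])$ is a non zero linear form on $\p$. Denote the basis of $\En_1$ by $\bar X,\bar Y,\bar T,\bar Z$, and set
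\[
\pi(aX+Y):=a\bar Y+\ell(Y)\bar X,\qquad\pi(U):=\lambda([X,U])\bar T,\qquad\pi(U'):=\lambda(U')\bar Z
\]
for $Y\in\p$, $U\in V_2$ and $U'\in V_3$. Let $\pi=0$ on the other layers. The two vanishing properties of $\lambda$ say that $\pi$ is a homomorphism. It is onto $\En_1$, a contradiction.

\smallskip
\textbf{Step 4.} Let $\mathfrak a$ be the subalgebra generated by $\p$ and $V_2$. By Step 2, $\mathfrak a\subset\e$. We have $[X,\p]\subset V_2$ and, by Step 3, $[X,V_2]\subset[\p,V_2]$. So $\mathfrak a$ is an ideal. It contains $V_2$, and therefore it contains $[\g,\g]$.
\end{proof}

A group is semigenerated exactly when its sets with constant horizontal normal are vertical half-spaces, and this property implies the rectifiability of reduced boundaries; see \cite{BLD} and \cite[Section 1]{LDM}. We obtain the following.

\begin{coroll}
All non trivial sets with constant horizontal normal in $\G$ are vertical half-spaces, up to null sets, if and only if $\g$ has no quotient of Engel type. In this case the reduced boundary of every set of locally finite perimeter is intrinsically $C^1$-rectifiable.
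\end{coroll}

\begin{exa}\label{example}
Let $M$ be the part of positive degree of the graded ring $\R[x_1,x_2,x_3]/(x_1^2+x_2^2+x_3^2)$, with all terms of degree $\geq\kappa$ set equal to zero. Let $\g_\kappa:=\spn\{X_1,X_2,X_3\}\oplus M$, with
\[
[X_1,X_2]=x_3,\quad[X_2,X_3]=x_1,\quad[X_3,X_1]=x_2,\quad[X_i,q]=x_iq,\quad[q,q']=0
\]
for $q,q'\in M$. The Jacobi identity reduces to $x_1^2+x_2^2+x_3^2=0$, and $\g_\kappa$ is stratified of step $\kappa$. Declare $X_1,X_2,X_3$ orthonormal. Then $\sum_i\ad^2_{X_i'}$ vanishes on $V_1$ for every orthonormal basis $X'_1,X_2',X_3'$.

Suppose that $\pi$ is a quotient of Engel type. Choose such a basis with $\pi X_2',\pi X_3'\in\spn\{Y_i\}$. Then $\pi(\sum_i\ad_{X_i'}^2X_1')$ is a non zero multiple of $(|\pi X_2'|^2+|\pi X_3'|^2)Z$. So $\pi X_2'=\pi X_3'=0$ and $\pi$ is not onto. Hence $\g_\kappa$ has no quotient of Engel type.
\end{exa}

\section{1-Codimensional intrinsic graphs in Carnot groups of any step}

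In this section $k=1$, except in Proposition \ref{necessary}. We identify $\h=\R X_1$ with $\R$ and put $Z_{j,r}:=\ad_{X_1}^rX_j$. Then $D_j^\phi=\sum_{r=0}^{\kappa-1}\frac{\phi^r}{r!}Z_{j,r}$. As in \cite{ADD}, $\phi$ is a \emph{distributional solution} of \eqref{system} if
\begin{equation}\label{distr}
\sum_{r=1}^{\kappa}Z_{j,r-1}\Big(\frac{\phi^{r}}{r!}\Big)=w_j\qquad\text{in }\mathcal D'(\OO),\quad j=2,\dots,m.
\end{equation}
Let $E:=\{A\exp(sX_1):A\in\OO,\ s>\phi(A)\}$. The distribution $\mu:=X_1\chi_E$ on $\Omega$ is the push-forward of the Lebesgue measure under $\Phi$. We call $\phi$ a \emph{renormalized solution} if
\begin{equation}\label{renorm}
X_j\chi_E=-w_j\mu\qquad\text{in }\mathcal D'(\Omega),\quad j=2,\dots,m.
\end{equation}
This means that $E$ has locally finite perimeter in $\Omega$, with inner normal parallel to $(1,-w)$. Testing with products $\psi(A)\beta(s)$ shows that \eqref{renorm} is equivalent to
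\[
\sum_{r=0}^{\kappa-1} Z_{j,r}\Big(\int_0^\phi\beta(s)\frac{s^r}{r!}\,ds\Big)=\beta(\phi)w_j\qquad\text{for all }\beta\in C_c^\infty(\R).
\]
In particular \eqref{renorm} implies \eqref{distr}.

\subsection{The equivalence theorem}

\begin{theorem}\label{main}
Let $\G$ be a Carnot group of any step and let $k=1$. For continuous $\phi$ and $w$ consider the following conditions:
\begin{enumerate}
\item $S$ is a $\G$-regular hypersurface: locally $S=\{f=0\}$, with $f\in C^1_\G$, $X_1f>0$ and $w_j=-X_jf/X_1f$ on $S$;
\item $\phi$ is u.i.d. in $\OO$ with gradient $w$;
\item $\phi$ is intrinsic differentiable at every point of $\OO$ with gradient $w$;
\item $\phi$ is a broad* solution of \eqref{system};
\item $\phi$ is a renormalized solution of \eqref{system};
\item there are $\phi_n\in C^\infty(\OO)$ such that $\phi_n\to\phi$ and $D_j^{\phi_n}\phi_n\to w_j$, for all $j$, uniformly on compact subsets of $\OO$.
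\end{enumerate}
In every $\G$ one has $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)\Leftrightarrow(5)\Leftrightarrow(6)$.

If $\g$ has no quotient of Engel type, the six conditions are equivalent.

If $\g$ has such a quotient, then for a suitable splitting there is $\phi:\W\to\R$ which satisfies $(3)$--$(6)$ with $w=0$ and is not u.i.d. at $0$.
\end{theorem}

The implication $(4)\Rightarrow(2)$ is a consequence of Theorem \ref{engel} and of the following pointwise criterion.

\begin{theorem}\label{local}
Let $k=1$ and let $\p\subset V_1$ be a hyperplane not containing $X_1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $(\p,X_1)$ is semigenerating;
\item[(b)] whenever $\phi$ is a broad* solution of \eqref{system} and $\p(A_0)=\p$, $\phi$ is u.i.d. at $A_0$ with gradient $w(A_0)$.
\end{enumerate}
\end{theorem}

\subsection{The pointwise criterion}

\begin{lem}\label{invariance}
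Let $\phi$ be a broad* solution, $A_0\in\OO$, $Y_j:=X_j+w_j(A_0)X_1$ and $\eta>0$. Let $\OO'$ be an open neighbourhood of $A_0$ on which $|w_j-w_j(A_0)|\le\eta$ for all $j$. Let $v=X_1$, or $v=\pm Y_j+\eta'X_1$ with $\eta'\ge\eta$. If a segment $\{p\exp(tv):0\le t\le T\}\subset\OO'\HH$ starts in $E\cup S$, then it stays in $E\cup S$.
\end{lem}

\begin{proof}
The case $v=X_1$ is clear. In the other case let $p=\Phi(A)$, with $A\in\OO'$. Let $\Gamma$ be an integral curve of $X_j+w_jX_1$ in $S$ with $\Gamma(0)=p$. Put $a:=\eta'\mp(w_j(A)-w_j(A_0))\ge0$. For small $t\ge0$ the curve $\Gamma(\pm t)\exp(taX_1)$ lies in $E\cup S$, and its velocity at $t=0$ is $v(p)$.

Since $E$ is open, Theorem \ref{nagumo} applies to $F=(E\cup S)\cap\OO'\HH$. The field $v$ is smooth, so its only integral curve from a point $p$ is $p\exp(tv)$.
\end{proof}

\begin{prop}\label{necessary}
Let $k$ and $\kappa$ be arbitrary, and let $\p$ be a complement of $\h$ in $V_1$. Suppose that $(\p,x)$ is not semigenerating for some $x\in\h\setminus\{0\}$. Then there is a broad* solution $\phi:\W\to\h$, with constant datum and $\p(A)\equiv\p$, which is not intrinsic differentiable at $0$.
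\end{prop}

\begin{proof}
Let $\sigma=\sigma(\p,x)$ and $\G_x:=\xi^{-1}(\R x)$. On $\G_x$ write $\xi=\xi_0x$ and define
\[
u(p):=\inf_{q\in\sigma}\|pq^{-1}\|,\qquad f:=\xi_0-u.
\]
These functions are continuous and homogeneous of degree one. If $s\in\sigma$, then $u(ps)\le u(p)$, because $\sigma s\subset\sigma$. Hence $f(p\exp Y)=f(p)$ for $Y\in\p$, and $f(p\exp(tx))\ge f(p)+t$ for $t\ge0$.

A coset $A\HH$ meets $\G_x$ in the line $\{A\exp(-\xi(A)+tx):t\in\R\}$. On this line $f$ has exactly one zero, which depends continuously on $A$. So $S:=\{f=0\}$ is the graph of a continuous $\phi:\W\to\h$. Since $S\exp\p=S$, the function $\phi$ is a broad* solution with $\p(A)\equiv\p$.

The set $S$ is invariant under dilations and contains $\exp\p$. If $\phi$ were intrinsic differentiable at $0$, Lemma \ref{flat} would show that its gradient is the datum and that $\xi=0$ on $S$. But there is $z\in[\G,\G]\setminus\sigma$, and $f(z)<0$. So $z\exp(tx)\in S$ for some $t>0$, and $\xi\neq0$ at this point.
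\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Proposition \ref{necessary} gives (b)$\Rightarrow$(a).

Assume (a), so that $\sigma(\p,X_1)=\{\xi\ge0\}$, and suppose that (b) fails. By Lemma \ref{flat} there are points $p_n\neq q_n$ of $S$, converging to $\Phi(A_0)$, such that
\[
g_n:=\delta_{1/r_n}(p_n^{-1}q_n)\to g,\qquad r_n:=\|p_n^{-1}q_n\|,\qquad\xi(g)\ne0.
\]
Exchanging $p_n$ and $q_n$ if necessary, we have $\theta:=\xi(g)/2>0$. Put $g':=g\exp(-\theta X_1)$, and let $Y_j$ be as in Lemma \ref{invariance}.

By Theorem \ref{krener} and a dilation, there is a non empty open set $N\subset\{\xi<\theta\}$ whose points are products of a bounded number of factors $\exp(tX_1)$ and $\exp(t(Y_j+X_1))$, with $0\le t\le1$. The open set $g'N^{-1}$ lies in $\sigma(\p,X_1)$. By the Lie product formula it contains a finite product of factors $\exp(tX_1)$ and $\exp(\pm tY_j)$ with $t\geq0$. Therefore, for some $\eta\in(0,1)$, it contains a finite product $h$ of factors $\exp(tX_1)$ and $\exp(t(\pm Y_j+\eta X_1))$ with $t\ge0$.

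Since $h^{-1}g'\in N$, for large $n$ we have $h_n:=h^{-1}g_n\exp(-\theta X_1)\in N$, and
\[
q_n=p_n\,\delta_{r_n}(hh_n)\exp(r_n\theta X_1).
\]
The broken line from $p_n$ to $p_n\delta_{r_n}(hh_n)$ has length $O(r_n)$. For large $n$, Lemma \ref{invariance} applies to each of its segments, so its end point lies in $E\cup S$. Then $q_n\in E$, which contradicts $q_n\in S$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The equivalence $(1)\Leftrightarrow(2)$ is Theorem \ref{DDthm}, the implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(4)$ is Lemma \ref{idbroad}.

\smallskip
$\mathbf{(4)\Rightarrow(5)}$. In the notation of Lemma \ref{invariance}, $\chi_{E\cup S}$ is non decreasing along $\pm Y_j+\eta X_1$ in $\OO'\HH$. The set $S$ is negligible, so $-\eta\mu\le Y_j\chi_E\le\eta\mu$ in $\OO'\HH$. Hence
\[
X_j\chi_E+w_j\mu=Y_j\chi_E+(w_j-w_j(A_0))\mu
\]
is a measure whose total variation is at most $2\eta\mu$ in $\OO'\HH$. For every $\eta$ these open sets cover $\Omega$, and \eqref{renorm} follows.

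\smallskip
$\mathbf{(5)\Rightarrow(6)}$. We take level sets of a mollification of $\chi_E$, as in \cite{MV}. By a cut-off and a diagonal argument, it is enough to approximate on a given open set $\OO'\Subset\OO$. Let $B_\eps$ be the Euclidean ball of radius $\eps$ about $0$. Let $\rho_\eps\geq0$ be a smooth function with integral one and $\{\rho_\eps>0\}=B_\eps$. Fix $R>1+\sup_{\OO'}|\phi|$. For small $\eps$ the function
\[
u_\eps(p):=\int\rho_\eps(pq^{-1})\chi_E(q)\,dq
\]
is defined and smooth near $\overline{\OO'}\exp([-R,R]X_1)$. This convolution commutes with left invariant fields. So \eqref{renorm} gives
\begin{align*}
X_1u_\eps(p)&=\int\rho_\eps(p\Phi(B)^{-1})\,dB,\\
X_ju_\eps(p)&=-\int\rho_\eps(p\Phi(B)^{-1})w_j(B)\,dB.
\end{align*}
If $0<u_\eps(p)<1$, the connected open set $B_\eps p$ meets both $E$ and its complement. It therefore meets $S$, and $X_1u_\eps(p)>0$.

Given $\tau\in(0,1)$, for small $\eps$ and $A\in\OO'$ the function $s\mapsto u_\eps(A\exp(sX_1))$ on $[-R,R]$ is $0$ for $s\le\phi(A)-\tau$ and $1$ for $s\ge\phi(A)+\tau$. Hence $\{u_\eps=1/2\}$ is the graph of a smooth function $\phi_\eps$, and $\phi_\eps\to\phi$ uniformly on $\OO'$. Differentiating along $D_j^{\phi_\eps}$ we get
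\[
D_j^{\phi_\eps}\phi_\eps(A)=-\frac{X_ju_\eps}{X_1u_\eps}\big(A\exp(\phi_\eps(A)X_1)\big).
\]
The right hand side is an average of $w_j$ over points which converge to $A$, uniformly for $A\in\OO'$. So it converges uniformly to $w_j$.

\smallskip
$\mathbf{(6)\Rightarrow(4)}$. This is the compactness argument of \cite{ASCV,DD}. The fields $D_j^{\phi_n}$ are locally uniformly bounded. Their integral curves $\gamma_n$ from a point $A$ thus exist for a locally uniform time, and a subsequence converges uniformly to an integral curve of $D_j^\phi$. The identity $\phi_n(\gamma_n(t))-\phi_n(A)=\int_0^t(D_j^{\phi_n}\phi_n)\circ\gamma_n$ passes to the limit.

\smallskip
\textbf{No quotient of Engel type.} By Theorem \ref{engel}, every pair $(\p(A),X_1)$ is semigenerating. So $(4)\Rightarrow(2)$ by Theorem \ref{local}.

\smallskip
\textbf{The counterexample.} Let $\pi$ be a quotient of Engel type, and take the basis and the polynomial $\zeta$ of \eqref{zeta}. Let $\vartheta$ be smooth and non decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
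\[
F(s):=\sum_{n\ge1}4^{-n}\vartheta\big(2^{n^2}(s-2^{-n})\big).
\]
This function is non decreasing and smooth away from $0$, and $0\le F(s)\le2s^2$. So it is differentiable everywhere. It increases by at least $4^{-n}$ on $[2^{-n},2^{-n}+2^{-n^2}]$, so it is not H\"older continuous near $0$ with any exponent.

Let $x_1$ be the $X_1$-coordinate on $\G$ and $f:=x_1+F\circ\zeta$. The function $f$ is everywhere differentiable in the Euclidean sense, with $X_1f\ge1$ and $X_jf=0$ for $j\ge2$. Hence $\{f=0\}$ is the graph $S$ of a continuous $\phi:\W\to\R$. For $p,pq\in S$ and $q\to0$,
\[
0=f(pq)-f(p)=X_1f(p)\,x_1(q)+o(\|q\|).
\]
By Lemma \ref{flat}, condition (3) holds with $w=0$.

Choose $\tilde Z\in V_3$ with $\pi\tilde Z=Z$, and let $A_s:=\exp(s\tilde Z)$. Then $\zeta(A_s\exp(tX_1))=s$ for all $t$, so $\phi(A_s)=-F(s)$. For $s,s'$ near $0$ we have $d_\phi(A_s,A_{s'})\le C|s-s'|^{1/\kappa}$. Thus \eqref{uid} fails at $0$, whatever the gradient.\qed

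\section{$k$-Codimensional intrinsic graphs in Carnot groups of step 2}

In higher codimension the graph has no sides, and Lemma \ref{invariance} is not available. In step 2 we replace it by an iteration which moves two points of the graph until they lie on the same coset of $\HH$.

\begin{theorem}\label{steptwo}
Let $\G$ have step $2$, let $k$ be arbitrary, and let $\p$ be a complement of $\h$ in $V_1$. The following are equivalent:
\begin{enumerate}
\item $[\p,\p]+[x,\p]=V_2$ for every $x\in\h\setminus\{0\}$;
\item whenever $\phi$ is a broad* solution of \eqref{system} and $\p(A_0)=\p$, $\phi$ is u.i.d. at $A_0$ with gradient $w(A_0)$;
\item $(\p,x)$ is semigenerating for every $x\in\h\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{necessary} gives $(2)\Rightarrow(3)$. The semigroup $\sigma(\p,x)$ lies in the subgroup $\exp(\p+\R x+[\p,\p]+[x,\p])$, so $(3)\Rightarrow(1)$.

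We prove $(1)\Rightarrow(2)$. Identify $\G$ with $V_1\times V_2$, with product
\[
(v,z)(v',z')=(v+v',\,z+z'+\tfrac12[v,v']).
\]

\textbf{Step 1.} \emph{Let $\eps>0$. If $p\in S$ is close enough to $\Phi(A_0)$ and $h=(y,z)\in\p\times[\p,\p]$ is small enough, there is $p'\in S$ with}
\begin{equation}\label{move}
p^{-1}p'=(y+\alpha,z+\beta),\qquad\alpha\in\h,\quad|\alpha|\le\eps\|h\|,\quad|\beta|\le\eps\|h\|^2.
\end{equation}

Indeed, the vectors $Y_j=X_j+w_j(A_0)$ generate the Carnot group $\p\times[\p,\p]$. So $h$ is the end point of a broken line from $0$ with velocity $a(t)\in\{\pm Y_j\}$ and duration at most $C\|h\|$. Starting from $p$, follow integral curves in $S$ of the corresponding fields $\pm(X_j+w_j)$ for the same times. The resulting velocity differs from $a(t)$ by an element of $\h$, which is as small as we wish by the continuity of $w$. A horizontal curve from $0$ with velocity $a$ ends at $(\int a,\frac12\iint_{s<t}[a(s),a(t)])$, and \eqref{move} follows. We say that $p'$ is obtained by \emph{moving $p$ by $h$}.

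\smallskip
\textbf{Step 2.} Suppose that (2) fails. By Lemma \ref{flat} there are $c>0$ and pairs $p\ne q$ in $S$, arbitrarily close to $\Phi(A_0)$, such that
\[
p^{-1}q=(x+y,z),\qquad x\in\h,\quad y\in\p,\quad|x|\ge c\|p^{-1}q\|.
\]
The constants $C,K,M$ below depend on $c$, but not on the pair or on $\eps$, provided that $\eps$ is small. Keep $p_0:=p$ and move $q$ by $(-y,0)$. This gives $q_0\in S$ with
\[
p_0^{-1}q_0=(x_0,z_0),\qquad x_0\in\h\setminus\{0\},\qquad|z_0|\le M|x_0|^2.
\]

\textbf{Step 3.} We construct $p_n,q_n\in S$ such that
\[
p_n^{-1}q_n=(x_n,z_n),\qquad x_n\in\h,\qquad|x_n|\ge\tfrac12|x_0|,\qquad|z_n|\le4^{-n}M|x_0|^2.
\]
By (1) and the compactness of the unit sphere of $\h$, we can write $z_n=[y,x_n]+z'$, with $y\in\p$, $z'\in[\p,\p]$, $|y|\le C|z_n|/|x_n|$ and $|z'|\le C|z_n|$. The elements $(y,0)$ and $(y,-z')$ have norm at most $K2^{-n}|x_0|$. Move $p_n$ by the first and $q_n$ by the second, with errors $(\alpha,\beta)$ and $(\alpha',\beta')$. Since $\h$ is abelian, the new pair satisfies
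\begin{align*}
x_{n+1}&=x_n+\alpha'-\alpha,\\
z_{n+1}&=z_n+[x_n,y]-z'+\beta'-\beta-\tfrac12[y,\alpha'-\alpha]\\
&=\beta'-\beta-\tfrac12[y,\alpha'-\alpha].
\end{align*}
Hence $|x_{n+1}-x_n|\le2\eps K2^{-n}|x_0|$ and $|z_{n+1}|\le C\eps K^24^{-n}|x_0|^2$. For small $\eps$ the induction closes. The total displacement is at most $C\|p^{-1}q\|$, so Step 1 applies at every stage if the initial pair is close enough to $\Phi(A_0)$.

The sequences $p_n$ and $q_n$ converge to points $p_\infty,q_\infty\in S$ with $p_\infty^{-1}q_\infty\in\HH\setminus\{0\}$. This is impossible, because $S$ is a graph.
\end{proof}

\begin{coroll}
Let $\G$ have step $2$. Suppose that for every $\lambda\in V_2^*\setminus\{0\}$ the form $\lambda([\cdot,\cdot])$ on $V_1$ has rank at least $2k$. Then $\phi$ is a broad* solution of \eqref{system} if and only if it is u.i.d. with gradient $w$. This applies to all splittings with a horizontal factor in Heisenberg and H-type groups.
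\end{coroll}

\begin{proof}
If $\lambda\neq0$ vanishes on $[\p,\p]+[x,\p]$, then $\p\oplus\R x$ is an isotropic subspace of codimension $k-1$, and the rank is at most $2k-2$. So condition (1) of Theorem \ref{steptwo} holds for every $\p$. The converse is Lemma \ref{idbroad}. In Heisenberg and H-type groups the forms are non degenerate and $\h$ is isotropic, so $2k\le m$.
\end{proof}

\begin{rem}
For $k=1$ the rank condition always holds, and we recover the theorem of \cite{ADDL}. Rank strictly larger than $2k$ characterizes the hypergenerated groups of order $k$ of \cite{LNPV}.

Condition (1) fails in $\HH^1\times\R$ when $k=2$, $\h$ contains the Euclidean factor and $\p$ is any complement. There, any continuous function of the vertical variable with values in the Euclidean factor is a broad* solution with $w=0$. Graphs of a similar kind are used in \cite{JNGV}.
\end{rem}

\section{Distributional solutions}

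Let again $k=1$. In step 2, \eqref{distr} is equivalent to the conditions of Theorem \ref{main} \cite{ADD}. Here we show that in higher step it can be strictly weaker.

\begin{theorem}\label{wild}
Suppose that $\kappa\ge2m-1$ and that the vectors $Z_{j,r}$, with $2\le j\le m$ and $0\le r\le\kappa-1$, are linearly independent. Then there are continuous $\phi$ and $w$ on an open cube of $\W$ which satisfy \eqref{distr} and none of the conditions of Theorem \ref{main}.
\end{theorem}

\begin{rem}
The hypothesis holds in the algebra $\g_5$ of Example \ref{example}, which has no quotient of Engel type. Indeed $m=3$, and $Z_{2,r}=x_1^{r-1}x_3$, $Z_{3,r}=-x_1^{r-1}x_2$ for $1\le r\le4$.

It also holds in the Engel group, with $X_1=Y_1$ and $X_2=X$. There \eqref{distr} reads
\[
\partial_1\phi+\partial_2(\phi^2/2)+\partial_3(\phi^3/6)=w.
\]
So a continuous weak solution of this balance law, with continuous source, need not satisfy the entropy equalities. This is in contrast with the case of one space dimension \cite{Daf}. In several dimensions those equalities are taken as a hypothesis in \cite{ACCM}.
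\end{rem}

The proof uses corrugations in the manner of Nash, Kuiper and Gromov \cite{Gromov}. We compute in the ring $\R[t]/(t^{\kappa+1})$. We write $\m$ for the ideal generated by $t$, and $b_s$ for the coefficient of $t^s$ in $b$. The map $c\mapsto e^c$ is a bijection from $\m$ to $1+\m$. Fix a closed cube $Q\subset\W$, and for ring valued functions put
\[
\A b:=\Big(\sum_{r=1}^\kappa Z_{j,r-1}b_r\Big)_{j=2,\dots,m}.
\]
Then \eqref{distr} says that $\A e^{\phi t}=w$.

A \emph{state} is a smooth map $c:Q\to\m$. A state $c'$ is an \emph{$\eta$-modification} of $c$ if
\[
\sup_Q|\A e^{c'}-\A e^c|+\Big|\int_Q(e^{c'}-e^c)\Big|\le\eta.
\]
We shall drive $c_2,\dots,c_\kappa$ to zero by modifications. A \emph{loop} is a smooth map $\ell(A,\theta)\in\m$, $2\pi$-periodic in $\theta$, whose mean $\langle\ell\rangle$ in $\theta$ is zero.

\begin{lem}\label{corrugation}
Let $\Pi\subset\m$ be a subspace of codimension at least $m-1$, let $A_0\in Q$ and $\tau>0$. There is a neighbourhood $N$ of $A_0$ with the following property. Let $\ell$ be a loop with values in $\Pi$, supported over a compact set $K\subset N\cap Q$, and let $\eta>0$. Then there are a smooth $h:Q\to\m$, supported in $K$, and a real function $\theta(A)$ such that
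\[
|h(A)-\ell(A,\theta(A))|\le\tau\sup|\ell|+\eta,\qquad\sup_Q|\A h|+\Big|\int_Qh\Big|\le\eta.
\]
\end{lem}

\begin{proof}
Choose a surjective linear map $L:\m\to\R^{m-1}$ which vanishes on $\Pi$. By linear independence there is an affine function $\vartheta$ on $\W$ such that the matrix $L_A:=(Z_{j,r-1}\vartheta(A))_{j,r}$ equals $L$ at $A_0$. Near $A_0$ this matrix has a smooth right inverse $R_A$.

The loop $\tilde\ell:=\ell-R_AL_A\ell$ satisfies $L_A\tilde\ell=0$, and $|\tilde\ell-\ell|\le\tau|\ell|$ if $N$ is small. Let $\ell_1$ be the loop with $\partial_\theta\ell_1=-R_A\A\tilde\ell$, where $\A$ acts on the variable $A$ only. Put
\[
h(A):=\tilde\ell(A,\lambda\vartheta(A))+\lambda^{-1}\ell_1(A,\lambda\vartheta(A)).
\]
Then $\A h=\lambda^{-1}(\A\ell_1)(A,\lambda\vartheta(A))$. Moreover $\int_Qh\to0$ as $\lambda\to\infty$, by the Riemann--Lebesgue lemma. It suffices to take $\lambda$ large.
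\end{proof}

The next lemma shifts one coefficient of the state and almost preserves the higher ones.

\begin{lem}\label{shift}
Let $2\le r\le\kappa$ and $M,\tau>0$. There is $C=C(M,\tau,\G)$ with the following property. Let $c$ be a state and $0<\delta\le1$. Let $d$ be a continuous function on $Q$ with $|d|\le M\delta^r$, and with $d\ge0$ if $r=2$. For every $\eta>0$ there is an $\eta$-modification $c'$ of $c$ such that
\begin{gather*}
|c'_r-c_r+d|\le\tau\delta^r,\\
|c'_s-c_s|\le\tau\delta^s\quad(s>r),\qquad|c'_s-c_s|\le C\delta^s\quad(s<r).
\end{gather*}
One can take $c'=c$ outside any given neighbourhood of $\supp d$.
\end{lem}

\begin{proof}
Rescaling $t$ replaces $Z_{j,s-1}$ by $\delta^sZ_{j,s-1}$, and our constants will not depend on these fields. So we assume $\delta=1$. Let $\eps>0$ be small. The constants in $O(\cdot)$ depend only on $M$, $\kappa$ and $\dim\W$.

\smallskip
\textbf{Rounds.} A round starts from a state $c$ and uses a subspace $\Pi(A)$, specified below, for each $A\in Q$. Fix an exponent $a\in\{2,r\}$. By compactness there are finitely many smooth functions $\chi_i\ge0$ with $\sum_i\chi_i^a=1$ on $Q$, such that:
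\begin{itemize}
\item each point lies in at most $2^{\dim\W}$ of their supports;
\item $\chi_i$ is supported in a small neighbourhood of a point $A_i$, on which $c$ and $d$ oscillate by at most $\eps^{\kappa+1}$ and Lemma \ref{corrugation} applies to $\Pi(A_i)$.
\end{itemize}
For $i=1,2,\dots$ in turn, let $\tilde c$ be the current state, and put $u:=\tilde c-c(A_i)$ and $d_i:=d(A_i)$. If $d_i=0$ we do nothing. Otherwise we choose a loop $\ell_i$ in $\Pi(A_i)$ which vanishes where $\chi_i$ does. We replace $e^{\tilde c}$ by $e^{\tilde c}+h_i$, with $h_i$ given by Lemma \ref{corrugation}.

The loops below are bounded in terms of $\sup|c|$, $M$ and $\eps$ only. So we can choose the neighbourhoods and the parameters of Lemma \ref{corrugation} in such a way that each step changes $\tilde c(A)$ by
\[
\log\big(1+e^{-\tilde c}\ell_i\big)(A,\theta)\qquad\text{for some }\theta,
\]
up to an error $\eps^{\kappa+1}$. The round is an $\eta'$-modification with $\eta'$ as small as we wish. Bounds on $u$ over $\supp\chi_i$ follow by induction on the bounded number of earlier steps which affect a given point.

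\smallskip
\textbf{Case 1: $r\le\kappa-m+1$.} There are smooth periodic functions $U_\pm$ with zero mean such that the coefficient of $t^r$ in $\log\langle e^{U_\pm t}\rangle$ is $\pm1$. For $r=2$ only $U_+$ is needed, and it clearly exists. For $r\ge3$, recall that the cumulants of a Bernoulli variable satisfy $k_2(p)=p(1-p)$ and $k_{s+1}=p(1-p)k_s'$. So $k_r$ takes both signs on $(0,1)$, and it is enough to smooth, centre and rescale.

Take $\eps=n^{-1/r}$ with $n$ a large integer, $a=r$, and
\[
\Pi(A):=e^{c(A)}\spn\{t,\dots,t^r\}.
\]
This subspace has codimension $\kappa-r\ge m-1$. With $U:=|d_i|^{1/r}U_{\operatorname{sign}d_i}$, put
\[
y:=\eps\chi_iUt-\log\langle e^{\eps\chi_iUt}\rangle.
\]
Let $\ell_i$ be $e^{c(A_i)}$ times the part of degree at most $r$ of $e^u(e^y-1)$. This is a loop in $\Pi(A_i)$, because $\langle e^y\rangle=1$. Also $1+e^{-\tilde c}\ell_i\equiv e^y$ modulo $t^{r+1}$.

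If $u_s=O(\eps^s)$ for all $s$, then the step changes $\tilde c_s$ by $O(\eps^s)$ for all $s$. So these bounds hold throughout the round. The step changes $\tilde c_r$ by $-\eps^r\chi_i^rd_i+O(\eps^{\kappa+1})$, and hence the round changes $c_r$ by $-d/n+O(\eps^{\kappa+1})$. After $n$ rounds $c_r$ has changed by $-d+O(\eps)$, and every other $c_s$ by $O(\eps^{s-r})$. Fixing $n$ large proves the lemma in this case.

\smallskip
\textbf{Case 2: $r\ge\kappa-m+2$.} Since $\kappa\ge2m-1$, we have $r\ge m+1\geq 3$ and $2(r-1)>\kappa$. We use one round, with $a=2$, $U:=\sqrt2\cos\theta$ and
\[
q(A):=\eps t+\eps^{-1}d(A)t^{r-1},\qquad\Pi(A):=\spn\{e^{c(A)}q(A),t^r,\dots,t^\kappa\}.
\]
This subspace has codimension $r-2\ge m-1$. Let $y$ be the part of degree less than $r$ of $\log(1+\chi_iUe^{-u}q(A_i))$. Then $\langle e^y\rangle\equiv1$ modulo $t^r$. Therefore
\[
\ell_i:=e^{\tilde c}\big(e^y/\langle e^y\rangle-1\big)\equiv\chi_iUe^{c(A_i)}q(A_i)\pmod{t^r}
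\]
is a loop in $\Pi(A_i)$. The step changes $\tilde c$ by $y-\log\langle e^y\rangle$, up to the error $\eps^{\kappa+1}$.

Assume inductively that $u_s=O(\eps)$ for $s\le r-2$. Then
\[
y_1=\eps\chi_iU,\qquad y_s=O(\eps^2)\ \ (2\le s\le r-2),\qquad y_{r-1}=\eps^{-1}\chi_iUd_i+O(\eps^2),
\]
which preserves the assumption. The coefficient $y_{r-1}$ occurs at most linearly in $e^y$, because $2(r-1)>\kappa$. Also $\log\langle e^y\rangle=\langle e^y\rangle-1$. So the coefficient of $t^r$ in $\log\langle e^y\rangle$ is
\[
\langle y_1y_{r-1}\rangle+O(\eps^2)=\chi_i^2d_i+O(\eps^2),
\]
and the higher ones are $O(\eps)$. The round thus changes $c_r$ by $-d+O(\eps)$, the higher coefficients by $O(\eps)$, and the lower ones by $O(1/\eps)$. Fixing $\eps$ small concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
\textbf{Step 1.} Call a state \emph{$(v,\delta)$-reduced}, where $v\in\R$ and $0<\delta\le1$, if $|c_2-v|\le\delta^2$ and $|c_s|\le\delta^s$ for $s\ge3$. We claim that there are constants $T$ and $C_0$, depending only on $\G$, with the following property. For every $\eta>0$, a $(v,\delta)$-reduced state $c$ has a $(v-T\delta^2,\delta/2)$-reduced $\eta$-modification $c'$ with $|c_1'-c_1|\le C_0\delta$.

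Let $\tau=2^{-\kappa}/\kappa$. Apply Lemma \ref{shift} for $r=\kappa,\kappa-1,\dots,3$, each time with $d$ equal to the current $c_r$. The bound $M$ needed at each stage depends only on the constants of the earlier stages. At the end $|c_2-v|\le T\delta^2$ for some constant $T$. Apply the lemma once more, with $r=2$ and $d=c_2-v+T\delta^2\in[0,2T\delta^2]$. Each coefficient of index $s\geq2$ ends within $\kappa\tau\delta^s\le(\delta/2)^s$ of its target. This proves the claim.

\smallskip
\textbf{Step 2.} Fix a non zero smooth function $\chi$, with $0\le\chi\le1$, and a compact neighbourhood $K$ of $\supp\chi$ in the interior of $Q$. For small $\rho>0$ put
\[
\delta_n:=2^{-n}\rho^2,\qquad v_n:=\tfrac43T\delta_n^2,
\]
so that $v_{n+1}=v_n-T\delta_n^2$. The state $\bar c:=(v_0+\rho^2\chi)t^2$ satisfies $|\A e^{\bar c}|\le C\rho^2$.

Apply Lemma \ref{shift} to $\bar c$ with $r=2$, $\delta=1$, $d=\rho^2\chi$ and $\tau=\delta_0^\kappa$. We get a $(v_0,\delta_0)$-reduced state $c^0$ with $c_1^0=0$ outside $K$. Step 1 then gives $(v_n,\delta_n)$-reduced states $c^n$ for all $n$. We choose the parameters $\eta$ of all these modifications with sum at most $\rho^3$.

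The functions $c_1^n$ converge uniformly to a continuous $\phi$, and the other coefficients converge uniformly to zero. So $e^{c^n}\to e^{\phi t}$ uniformly. Moreover $\A e^{c^n}$ converges uniformly to a continuous $w$. Hence \eqref{distr} holds in the interior of $Q$, and
\[
|w|\le C\rho^2,\qquad|\phi|\le2C_0\rho^2\ \text{ outside }K,\qquad\int_Q\frac{\phi^2}2\ge\rho^2\int_Q\chi-\rho^3.
\]
The last inequality compares the coefficients of $t^2$ in $e^{\phi t}$ and $e^{\bar c}$.

\smallskip
\textbf{Step 3.} For small $\rho$ there is therefore a point $A\in K$ with $|\phi(A)|\ge C^{-1}\rho$, where $C$ does not depend on $\rho$. Suppose that $\phi$ is a broad* solution, and follow from $A$ a characteristic of $D_2^\phi$ along which $\phi$ has derivative $w_2$. Its $X_2$-coordinate grows with unit speed. So it leaves $K$ within a time bounded independently of $\rho$. This gives $|\phi(A)|\le C'\rho^2$, which is false for small $\rho$. Hence condition (4) of Theorem \ref{main} fails, and so do the other five.
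\end{proof}

\end{document}
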